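\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\K}{\mathbb K}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Symplectic deformations of spectral invariants]{Symplectic deformations of spectral invariants and heavy sets in closed symplectic manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{53D40; 53D45; 37J11}
\keywords{Spectral invariants, Floer barcodes, Symplectic deformations, Heavy sets, Relative symplectic cohomology}

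\begin{abstract}
We determine how the Hamiltonian spectral invariants and Floer barcodes of a closed semipositive symplectic manifold depend on the symplectic form, with no restriction on the cohomology class of the perturbation. The usual invariants are $C^0$-continuous at every form which vanishes on no nonzero spherical class of Chern number zero. At the remaining forms we identify all their limit values, and we show by a four-dimensional example that spectral invariants need not be upper or lower semicontinuous there. With generic coefficients they are continuous everywhere. The proof compares the Floer complexes of nearby forms by a continuation map, whose energy is controlled by an isoperimetric inequality.

As an application, the vanishing of relative symplectic cohomology is stable under deformations of the forms of the first kind, while in general it is neither an open nor a closed condition.
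\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:1}

Let $M$ be a closed connected manifold of dimension $2n$, and let $\Gamma$ be the image of $\pi_2(M)$ in $H_2(M;\Z)/{\rm torsion}$. A symplectic form $\omega$ on $M$ is \emph{semipositive} if no $A\in\Gamma$ satisfies $\omega(A)>0$ and $3-n\le c_1(A)<0$. This is automatic if $2n\le 6$, or if $c_1$ or $\omega$ vanishes on $\Gamma$. Denote by $\mathscr S(M)$ the space of smooth semipositive symplectic forms with the $C^0$-topology, and fix a ground field $\Bbbk$.

Take $\omega\in\mathscr S(M)$, a function $H:S^1\times M\to\R$ and a nonzero homogeneous class $a\in H_*(M;\Bbbk)$. Floer theory attaches to them a \emph{spectral invariant} $c(a,H;\omega)$, see \cite{Sc,Oh}. It also provides the lengths
$$\beta_1(H;\omega)\ge\beta_2(H;\omega)\ge\cdots\ge0$$
of the finite bars of a barcode \cite{UZ}, the first of which is the \emph{boundary depth} \cite{Us1}. These numbers are Lipschitz in $H$. We are interested in whether they are continuous in $\omega$.

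This problem was taken up by Zhang \cite{Zh}. He proved continuity of spectral invariants and boundary depth for surfaces of positive genus and for manifolds with $b_2=1$, and in general he obtained upper semicontinuity of a modified spectral invariant. In 2026 Sun \cite{Su} studied the relative symplectic cohomology of Varolgunes \cite{Va} under aspherical perturbations of $\omega$, and proposed to establish its semicontinuity on non-aspherical manifolds. For deformations of Floer homology on open manifolds we refer to \cite{BF,Go,GM,Ri}.

The purpose of this paper is to settle the problem for spectral invariants, and Sun's problem for the vanishing of relative symplectic cohomology. In both cases the unrestricted statement is false. For semipositive forms we prove what is true instead.

The main obstacle is that a perturbation $\omega'=\omega+\sigma$ changes the areas of spheres by unbounded amounts. The two Floer complexes are then defined over different completions, and their action filtrations are not a bounded distance apart. We take our strategy from Gong \cite{Go}, who builds on Bae and Frauenfelder \cite{BF}. He identifies the filtered Floer homology of a twisted cotangent bundle with that of the untwisted one by a continuation map along a path of symplectic forms, and absorbs the extra term in the energy identity by a quadratic isoperimetric inequality. That inequality requires $\sigma$ to have a primitive of at most linear growth on the universal cover. We use a version of it which holds only along Floer cylinders, but holds in every cohomology class. It yields a commutative diagram
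$$
\xymatrix{ & H_*(M;\Bbbk)\ar[dl]_{\rm PSS}\ar[dr]^{\rm PSS}&\\
{\rm HF}(H,\omega;\K')\ar[rr]^{\Psi}_{\simeq} && {\rm HF}(H,\omega';\K')}
$$
in which $\K'$ is a coefficient field adapted to $\omega'$, and $\Psi$ preserves the $\omega'$-action exactly. Thus a single matrix of power series computes the invariants of all nearby forms, and we read them off from its minors.

\subsection{Main results}

Put $\Gamma_0=\ker(c_1|_\Gamma)$; this subgroup is locally constant in $\omega$. We write elements of the group ring $\Bbbk[\Gamma]$ as $f=\sum f_Ae^A$.

\begin{definition}\label{def:coef}
A \emph{coefficient system} for $\omega$ consists of a complete non-Archimedean valued field $(\K,v)$ containing $\Bbbk$, with $v(\Bbbk^*)=0$ and $v(\K^*)=\R$, and of a homomorphism $\rho:\Gamma\to\K^*$ with $v(\rho(A))=\omega(A)$. We extend $\rho$ linearly to $\Bbbk[\Gamma]$. We write $(\omega_j,\rho_j)\to(\omega,\rho)$ if $\omega_j\to\omega$ in $\mathscr S(M)$ and
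\begin{equation}\label{e:conv}
v_j(\rho_j(f))\to v(\rho(f))\quad\hbox{in }\R\cup\{+\infty\}\qquad\forall f\in\Bbbk[\Gamma_0].
\end{equation}
\end{definition}

Condition (\ref{e:conv}) is convergence in the topology of Berkovich \cite{Be}. Every coefficient system gives invariants $c(a,H;\omega,\rho)$ and $\beta_k(H;\omega,\rho)$; see Section~\ref{sec:2}.

\begin{definition}
The \emph{resonance lattice} of $\omega$ is $N_\omega=\Gamma_0\cap\ker\omega$. We call $\omega$ \emph{non-resonant} if $N_\omega=0$.
\end{definition}

The classes of resonant forms lie in a countable union of hyperplanes of $H^2(M;\R)$.

\begin{example}\label{ex:coef}
For a field $F$, let $\Lambda_F$ be the Novikov field of series $\sum b_iT^{\lambda_i}$ with $b_i\in F$ and real exponents $\lambda_i\to+\infty$.
\begin{enumerate}
\item The \emph{standard} system is $\K=\Lambda_\Bbbk$, $\rho(A)=T^{\omega(A)}$. It gives the usual invariants, and we omit it from the notation.
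\item Let $N\subset N_\omega$ be a primitive subgroup, so that $\Gamma/N$ is torsion free. Let $F$ be the field of fractions of $\Bbbk[\Gamma/N]$, and put $\K=\Lambda_F$ and $\rho^N_\omega(A)=e^{A+N}T^{\omega(A)}$. We denote the resulting invariants by $c^N$ and $\beta^N_k$. For $N=0$ we call the system \emph{generic}.
\item Deformations by bulk classes of degree two \cite{FOOO4} are coefficient systems.
\end{enumerate}
\end{example}

\begin{theorem}[Continuity theorem]\label{thm:1}
If $(\omega_j,\rho_j)\to(\omega,\rho)$ and $H_j\to H$ uniformly, then for all $a$ and $k$
$$c(a,H_j;\omega_j,\rho_j)\to c(a,H;\omega,\rho),\qquad
\beta_k(H_j;\omega_j,\rho_j)\to\beta_k(H;\omega,\rho).$$
\end{theorem}

For the systems of Example~\ref{ex:coef} this takes the following form.

\begin{theorem}\label{thm:2}
The following statements hold, and so do their analogues for $\beta_k$.
\begin{enumerate}
\item The generic invariant $c^0(a,H;\omega)$ is continuous on $C^0(S^1\times M)\times\mathscr S(M)$.
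\item If $\omega_j\to\omega$ and $N_{\omega_j}\supset N_\omega$, then $c(a,H;\omega_j)\to c(a,H;\omega)$. In particular, the usual invariants are continuous at every non-resonant form, and along every weakly exact deformation of any form.
\item Every sequence $\omega_j\to\omega$ has a subsequence along which
$$c(a,H;\omega_j)\to c^N(a,H;\omega)\qquad\forall\, a,H$$
for some primitive subgroup $N\subset N_\omega$. If all forms near $\omega$ are semipositive, then every such $N$ occurs.
\end{enumerate}
\end{theorem}

The limits in (3) can differ from the value at $\omega$ by any amount.

\begin{theorem}\label{thm:3}
Let $\Bbbk=\Q$ and $M=\C P^2\#2\overline{\C P^2}$. There are a smooth family $\omega_\eps$, $0\le\eps<\eps_0$, of symplectic forms and functions $F,G\in C^\infty(M)$ such that, as $t\to+\infty$,
\begin{align*}
c([M],tF;\omega_0)&=o(t), & \lim_{\eps\to0^+}c([M],tF;\omega_\eps)&=t+o(t),\\
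c([M],tG;\omega_0)&=t+o(t), & \lim_{\eps\to0^+}c([M],tG;\omega_\eps)&=o(t).
\end{align*}
So spectral invariants are in general neither upper nor lower semicontinuous in $\omega$. Moreover, $\eps\mapsto\beta_k(H;\omega_\eps)$ is discontinuous at $0$ for some $H$ and $k$.
\end{theorem}

\begin{remark}
Several ingredients are known. Making a perturbation vanish near the periodic orbits, so that its integral is bounded by the energy, goes back to L\^e and Ono \cite{LO} for $1$-forms; for $2$-forms see \cite{Ri,Zh}. Rings of series which converge on a neighborhood of a cohomology class appear in \cite{Fu,Zh,GM}. Twisting the coefficients can destroy or create symplectic cohomology \cite{Ri,MuS}. The manifold of Theorem~\ref{thm:3} is the one on which Fukaya, Oh, Ohta and Ono \cite{FOOO2} move critical points of the potential by bulk deformations. What we add is the exact comparison of the filtered complexes together with their PSS cycles, its consequence Theorem~\ref{thm:1}, and the identification of resonance as the only source of discontinuity.
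\end{remark}

\subsection{Applications}

For $H\in C^0(M)$ put $\zeta(H;\omega,\rho)=\lim_{t\to\infty}c([M],tH;\omega,\rho)/t$. Following Entov and Polterovich \cite{EP}, a nonempty compact set $K\subset M$ is \emph{heavy} for $(\omega,\rho)$ if $\zeta(H;\omega,\rho)\ge\min_KH$ for all $H$.

\begin{corollary}\label{cor:1}
Let $(\omega_j,\rho_j)\to(\omega,\rho)$, and let $K_j\to K$ in the Hausdorff metric. If each $K_j$ is heavy for $(\omega_j,\rho_j)$, then $K$ is heavy for $(\omega,\rho)$.
\end{corollary}

Let $SH_M(K;\omega)$ be the relative symplectic cohomology over $\Lambda_\Q$. Mak, Sun and Varolgunes \cite{MSV} proved that it is nonzero exactly when $K$ is heavy for the standard system.

\begin{corollary}\label{cor:2}
Let $\omega_j\to\omega$ in $\mathscr S(M)$ with $N_{\omega_j}\supset N_\omega$, and let $K_j\to K$. If $SH_M(K;\omega)=0$, then $SH_M(K_j;\omega_j)=0$ for large $j$.

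On the other hand, the family of Theorem~\ref{thm:3} admits compact sets $K',K''$ such that for all small $\eps>0$
$$SH_M(K';\omega_0)=0\ne SH_M(K';\omega_\eps),\qquad
SH_M(K'';\omega_0)\ne0= SH_M(K'';\omega_\eps).$$
\end{corollary}

\begin{corollary}\label{cor:3}
Let $\omega\in\mathscr S(M)$ be non-resonant, and let $U$ be an open neighborhood of a heavy set. If $\omega_j\to\omega$ in $\mathscr S(M)$, then the displacement energy of $U$ in $(M,\omega_j)$ tends to infinity.
\end{corollary}

Section~\ref{sec:2} fixes the Floer theory that we use. In Section~\ref{sec:3} we prove the isoperimetric inequality and the invariance of the filtered complex. Section~\ref{sec:4} expresses the invariants through minors and computes the toric example. The main results are proved in Section~\ref{sec:5}, which also states what remains open.

\section{Floer homology}\label{sec:2}

\subsection{Preliminaries}

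Let $\omega\in\mathscr S(M)$. We define $X_H$ by $\iota(X_H)\omega=-dH_t$, and the action of a loop $x$ with capping disc $w$ by $\int_0^1H(t,x)dt-\int w^*\omega$. Only contractible loops are considered. Let $\Lambda_\omega$ be the ring of series $\sum_{A\in\Gamma}f_Ae^A$, $f_A\in\Bbbk$, which for each $L$ have finitely many nonzero terms with $\omega(A)\le L$. A coefficient system extends to a ring homomorphism $\rho:\Lambda_\omega\to\K$.

For an almost complex structure $J$ and a family of vector fields $Y_{s,t}$ we consider the equation
\begin{equation}\label{e:floer}
\partial_su+J(u)\big(\partial_tu-Y_{s,t}(u)\big)=0,\qquad u:\R\times S^1\to M.
\end{equation}
Solutions are always assumed to have finite energy $E(u)=\iint|\partial_su|^2\,ds\,dt$.

We use \emph{regular pairs} $(H,J)$ in the sense of Hofer and Salamon \cite{HS}. Thus $J$ is generic and independent of $t$, the $1$-periodic orbits are non-degenerate and avoid the $J$-spheres of Chern number at most one, the Floer cylinders are cut out transversally, and those of index at most two avoid the $J$-spheres of Chern number zero. Such $H$ are dense. Once the conditions on the orbits hold, the others are achieved by a $C^\infty$-small change of $H$ which vanishes to second order along the orbits. As usual, it is enough that $J$ be tamed by $\omega$ and compatible with it near the orbits.

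\subsection{The filtered Floer complex}

Let $(H,J)$ be regular. Denote the orbits by $x_1,\dots,x_m$, choose cappings $w_i$, and let $\alpha_i$ be the actions. A cylinder $u$ from $x_k$ at $-\infty$ to $x_i$ at $+\infty$ has a class $A=[w_k\#u\#\overline{w_i}]\in\Gamma$. Counting rigid solutions of (\ref{e:floer}) with $Y=X_H$, modulo translation and with weights $e^A$, gives a matrix $D=(D_{ik})$ over $\Lambda_\omega$ with $D^2=0$.

Represent $a$ by a Morse cycle. Take a generic Hamiltonian family $Y$ which is $0$ for $s\le0$ and $X_H$ for $s\ge1$. Solutions of (\ref{e:floer}) then extend over $s=-\infty$ to planes, and a plane asymptotic to $x_i$ has a class $A=[u\#\overline{w_i}]$. Counting rigid planes with $u(-\infty)$ on the unstable manifolds of the Morse cycle gives a vector $z\in\Lambda_\omega^m$ with $Dz=0$. This defines the PSS map \cite{PSS}, which is a chain homotopy equivalence over $\Lambda_\omega$.

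By the index formula there are integers $\mu_i$ and $\mu_a$ such that
\begin{equation}\label{e:index}
2c_1(A)=\mu_i-\mu_k+1\ \hbox{ on }{\rm supp}\,D_{ik},\qquad
2c_1(A)=\mu_i-\mu_a\ \hbox{ on }{\rm supp}\,z_i.
\end{equation}

For a coefficient system $\rho$, the \emph{filtered Floer complex} is $(\K^m,\rho(D),\ell)$, where
\begin{equation}\label{e:ell}
\ell(\xi_1,\dots,\xi_m)=\max_i\big(\alpha_i-v(\xi_i)\big).
\end{equation}
Its homology is $H_*(M;\K)$. Hence $\rho(z)$ is not a boundary, and
\begin{equation}\label{e:rank}
{\rm rank}\,\rho(D)=r:=\tfrac12\big(m-\dim H_*(M;\Bbbk)\big).
\end{equation}

\subsection{Spectral invariants and barcodes}

We set
$$c(a,H;\omega,\rho)=\inf\{\ell(\rho(z)+\rho(D)\xi)\mid\xi\in\K^m\},$$
and similarly for $a\in H_*(M;\K)$. Let $\mathcal O$ be the valuation ring of $\K$. The torsion in the homology of the complex of $\mathcal O$-modules $\{\ell\le0\}$ has the form $\bigoplus_k\mathcal O/t_k\mathcal O$. The $\beta_k(H;\omega,\rho)$ are the numbers $v(t_k)$ in decreasing order, followed by zeros.

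The following properties are standard \cite{Oh,Sc,UZ}. They come from chain maps and homotopies over $\Lambda_\omega$ with termwise action estimates, so they hold for every $\rho$.
\begin{itemize}
\item[(S1)] The invariants do not depend on the auxiliary choices, and
$$|c(a,H)-c(a,H')|\le\|H-H'\|_{C^0},\qquad|\beta_k(H)-\beta_k(H')|\le2\|H-H'\|_{C^0}.$$
So they extend to continuous Hamiltonians.
\item[(S2)] They are unchanged if $(H,\omega)$ is pulled back by a diffeomorphism isotopic to the identity.
\item[(S3)] For autonomous $H$ we have $c(a*a',(t+t')H)\le c(a,tH)+c(a',t'H)$, where $*$ is the quantum product. In particular, $\zeta(H)=\inf_{t>0}c([M],tH)/t$.
\end{itemize}

\subsection{Continuation equations}\label{subsec:cont}

As in \cite{BF,Go}, we shall use (\ref{e:floer}) for families $Y$ whose two ends are Hamiltonian for different symplectic forms. For $s\gg0$ the field $Y$ will belong to a regular pair, and for $s\ll0$ it will belong to a regular pair or vanish. The structure $J$ is the same throughout.

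The analysis of \cite{HS,PSS} uses the Hamiltonian nature of $Y$ between the ends only to bound the energy. Indeed, the Fredholm theory and gluing depend on the ends, and transversality is obtained by perturbing $Y$ over a bounded $s$-interval. Local compactness needs only a bound on $E(u)$. Bubbles are $J$-spheres, and the usual dimension count excludes them from moduli spaces of dimension at most one. Therefore, once $E(u)$ is bounded in each class $A$, the counts are defined and satisfy the usual identities coefficient by coefficient.

\section{Symplectic deformations of the Floer complex}\label{sec:3}

In this section we fix $\omega\in\mathscr S(M)$ and a regular pair $(H,J)$ with $J$ compatible with $\omega$. We write $X=X_H$, and we use the metric $\omega(\cdot,J\cdot)$ with distance $d$.

\subsection{A normal form for deformations}

\begin{lemma}\label{lem:normal}
There are closed $2$-forms $\sigma_1,\dots,\sigma_{b_2}$ which vanish near $O=\bigcup_ix_i(S^1)$ and whose classes form a basis of $H^2(M;\R)$. Put
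$$\omega^\delta=\omega+\sum_l\delta_l\sigma_l,\qquad|\delta|=\sum_l|\delta_l|.$$
If $\omega_j\to\omega$ uniformly, then for large $j$ there are vectors $\delta^j\to0$ and diffeomorphisms $\psi_j$, isotopic to the identity and converging to it uniformly, with $\psi_j^*\omega_j=\omega^{\delta^j}$.
\end{lemma}

\begin{proof}
The compact set $O$ has Hausdorff dimension at most one, hence covering dimension at most one. So $\check H^2(O;\R)=0$. By continuity of \v Cech cohomology, every closed $2$-form is exact near $O$. Subtracting the differential of a cut-off primitive gives the forms $\sigma_l$.

Define $\delta^j$ by $[\omega^{\delta^j}]=[\omega_j]$. Then $\delta^j\to0$, and the exact forms $\omega_j-\omega^{\delta^j}$ tend to zero uniformly. Their coexact primitives $\tau_j$ tend to zero in $W^{1,p}$ for $p>2n$ by elliptic estimates, hence uniformly. The forms $\omega^{\delta^j}+s\,d\tau_j$, $0\le s\le1$, are uniformly close to $\omega$. So the vector fields in Moser's argument tend to zero uniformly, and their time-one maps are the $\psi_j$.
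\end{proof}

\subsection{A gap estimate for loops}

For a loop $q$ put
$$\mathfrak d(q)=\min_i\max_td\big(q(t),x_i(t)\big),\qquad\eta(q)=\|\dot q-X(q)\|_{L^2}.$$

\begin{lemma}\label{lem:gap}
There is $C_0>0$ such that $\mathfrak d(q)\le C_0\,\eta(q)$ for every contractible loop $q$.
\end{lemma}

\begin{proof}
Let $\phi_t$ be the flow of $X$, and let $C$ denote constants depending on $H$. The curve $\phi_t^{-1}(q(t))$ has speed at most $C|\dot q-X(q)|$. Hence
\begin{equation}\label{e:shadow}
d\big(q(t),\phi_t(q(0))\big)\le C\eta(q)\qquad\forall t\in[0,1].
\end{equation}
It follows that a sequence of contractible loops with $\eta\to0$ has a subsequence converging uniformly to some $x_i$. By non-degeneracy, $d(p,x_i(0))\le C\,d(p,\phi_1(p))$ for $p$ near $x_i(0)$. So there is $\eta_0>0$ such that $\eta(q)\le\eta_0$ implies $d(q(0),x_i(0))\le C\eta(q)$ for some $i$; here we used (\ref{e:shadow}) at $t=1$. Applying (\ref{e:shadow}) again gives $\mathfrak d(q)\le C\eta(q)$. If $\eta(q)>\eta_0$, we use $\mathfrak d(q)\le{\rm diam}\,M$.
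\end{proof}

\subsection{An isoperimetric inequality along Floer cylinders}

Call a family $Y$ \emph{admissible at $s$} if
\begin{equation}\label{e:adm}
|Y_{s,t}(p)-X_t(p)|\le\frac1{3C_0}\min_id\big(p,x_i(t)\big)\qquad\forall(t,p)\in S^1\times M.
\end{equation}
This is a convex condition. It holds if $Y_s-X$ is $C^1$-small and vanishes along the orbits.

\begin{lemma}\label{lem:iso}
There is $C_1>0$ with the following property. Let $u$ solve (\ref{e:floer}), let $Y$ be admissible at $s$, and put $e(s)=\int_0^1|\partial_su|^2dt$. Then
\begin{equation}\label{e:iso}
\int_0^1\omega(\partial_su,\partial_tu-X)\,dt\ge\tfrac12e(s),\qquad
\bigg|\int_0^1\sigma_l(\partial_su,\partial_tu)\,dt\bigg|\le C_1e(s)\quad\forall l.
\end{equation}
\end{lemma}

\begin{proof}
Let $q=u(s,\cdot)$ and $Z=Y_s-X$, so that $\partial_tu-X=J\partial_su+Z$. By (\ref{e:adm}) and Lemma~\ref{lem:gap}, $\|Z(q)\|_{L^2}\le\eta(q)/3$. Thus $\eta(q)\le\sqrt{e(s)}+\eta(q)/3$, and
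$$\eta(q)\le\tfrac32\sqrt{e(s)},\qquad\|Z(q)\|_{L^2}\le\tfrac12\sqrt{e(s)}.$$
The first integral in (\ref{e:iso}) equals $e(s)+\int\omega(\partial_su,Z)dt$, which is at least $e(s)/2$.

Since $\sigma_l$ vanishes on $O$, we have $|\sigma_l|\le C\,\mathfrak d(q)$ along $q$. So the second integral is at most
$$C\,\mathfrak d(q)\sqrt{e(s)}\,\big(\eta(q)+\|X\|_{C^0}\big)\le C\big({\rm diam}\,M+C_0\|X\|_{C^0}\big)\,\eta(q)\sqrt{e(s)}.$$
The bound on $\eta(q)$ finishes the proof.
\end{proof}

Enlarge $C_1$ so that $C_1\ge2\|\sigma_l\|_{C^0}$ for all $l$, and put $\kappa=2C_1$. The formula $\|A\|=\max_l|\sigma_l(A)|$ defines a norm on $\Gamma\otimes\R$.

\begin{lemma}\label{lem:cone}
\begin{enumerate}
\item Let $Y$ be admissible at every $s$, and let $u$ be a solution from $x_k$ to $x_i$ in the class $A$. Put $\Delta=\alpha_k-\alpha_i+\omega(A)$. Then
$$E(u)\le2\Delta,\qquad\Big|\int u^*\sigma_l\Big|\le\kappa\Delta,\qquad\|A\|\le\kappa\,\omega(A)+B,$$
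where $B$ is independent of $u$ and $Y$.
\item Let $Y$ vanish for $s\le0$, satisfy $|Y|\le B_0$ for $0\le s\le1$, and be admissible for $s\ge1$. Then every plane in the class $A$ satisfies
$$E(u)\le2\omega(A)+B,\qquad\|A\|\le\kappa\,\omega(A)+B,$$
where $B$ depends on $Y$ only through $B_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Since $\omega(\partial_su,X)=dH_t(\partial_su)$, we have $\iint\omega(\partial_su,\partial_tu-X)=\Delta$. Integrating (\ref{e:iso}) gives the first two bounds. The third follows because $\sigma_l(A)-\int u^*\sigma_l$ depends only on the cappings.

(2) For $s\le1$ we use $\partial_tu=J\partial_su+Y$ to get
$$\omega(\partial_su,\partial_tu)\ge\tfrac12|\partial_su|^2-\tfrac12|Y|^2,\qquad
|\sigma_l(\partial_su,\partial_tu)|\le C_1\big(|\partial_su|^2+|Y|^2\big).$$
For $s\ge1$ we use (\ref{e:iso}), and the integral of $dH_t(\partial_su)$ is at most $2\|H\|_{C^0}$ in absolute value. Adding up,
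$$\int u^*\omega\ge\tfrac12E(u)-\tfrac12B_0^2-2\|H\|_{C^0},\qquad\Big|\int u^*\sigma_l\Big|\le C_1\big(E(u)+B_0^2\big).$$
Both assertions follow.
\end{proof}

Let $\mathcal R$ be the set of series $f=\sum f_Ae^A$ for which there is a constant $B$ with $\|A\|\le\kappa\,\omega(A)+B$ on ${\rm supp}\,f$. If $|\delta|\le1/(2\kappa)$, then
\begin{equation}\label{e:tail}
\omega^\delta(A)\ge\omega(A)-\frac{\|A\|}{2\kappa}\ge\frac{\|A\|}{2\kappa}-\frac B\kappa\qquad\forall A\in{\rm supp}\,f.
\end{equation}
So $\mathcal R$ is a subring of $\Lambda_{\omega^\delta}$ for all these $\delta$. By Lemma~\ref{lem:cone}, the entries of $D$ and $z$ lie in $\mathcal R$.

\subsection{Invariance of the filtered complex}

Put $\alpha_i^\delta=\alpha_i-\sum_l\delta_l\int w_i^*\sigma_l$, and define $\ell^\delta$ by (\ref{e:ell}) with $\alpha_i^\delta$ in place of $\alpha_i$.

\begin{theorem}\label{thm:inv}
There is $\delta_0>0$ such that the following holds whenever $|\delta|<\delta_0$ and $\omega^\delta\in\mathscr S(M)$. For every coefficient system $\rho$ for $\omega^\delta$, the numbers $c(a,H;\omega^\delta,\rho)$ and $\beta_k(H;\omega^\delta,\rho)$ are those of the filtered complex $(\K^m,\rho(D),\ell^\delta)$ with the cycle $\rho(z)$. Moreover, $\rho(D)$ has rank $r$, and $\rho(z)$ is not a boundary.
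\end{theorem}

We stress that $D$ and $z$ are computed for $\omega$, and do not depend on $\delta$.

\begin{proof}
\textbf{Step 1.} Let $H'$ be $C^\infty$-close to $H$ and agree with it to second order along the orbits. Let $X'$ be its Hamiltonian vector field for $\omega^\delta$. Then $X'-X$ vanishes to first order along the orbits. Choose $\delta_0\le1/(2\kappa)$ so small that $\omega^\delta$ tames $J$, and that $X'$ satisfies (\ref{e:adm}) with half the constant whenever $H'$ is close enough to $H$.

A contractible $1$-periodic orbit $q$ of $X'$ has $\eta(q)\le\eta(q)/3$ by Lemma~\ref{lem:gap}, so it is one of the $x_i$. These orbits are still non-degenerate, their actions are the $\alpha_i^\delta$, and $J$ is compatible with $\omega^\delta$ near them. We may therefore choose $H'$ so that $(H',J)$ is regular for $\omega^\delta$. Let $D'$ be its differential and $z'$ its PSS cycle. Their entries lie in $\mathcal R$ by Lemma~\ref{lem:cone}.

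\textbf{Step 2.} Interpolate linearly from $X$ to $X'$ by a cut-off function of $s$. The constant cylinders over the orbits are regular solutions, because their linearized operator is the same as for $X$. A small perturbation vanishing to first order along the orbits makes all other solutions regular and keeps the family admissible. By Lemma~\ref{lem:cone}(1) and Subsection~\ref{subsec:cont}, counting rigid solutions gives a matrix $\Psi$ over $\mathcal R$ with
$$\Psi D=D'\Psi.$$
The constant cylinders contribute the identity matrix. Any other solution $u$ from $x_k$ to $x_i$ has $\Delta\ge E(u)/2>0$, and hence
$$\alpha_k^\delta-\alpha_i^\delta+\omega^\delta(A)=\Delta+\sum_l\delta_l\int u^*\sigma_l\ge(1-\kappa|\delta|)\Delta>0.$$
By (\ref{e:tail}) only finitely many classes lie below any given level. So $\ell^\delta(\rho(\Psi)\xi-\xi)<\ell^\delta(\xi)$ for all $\xi\ne0$. Thus $\rho(\Psi)$ preserves $\ell^\delta$. In particular it is injective, so it is an isomorphism of filtered complexes.

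\textbf{Step 3.} Choose a generic path of families $Y^\tau$, $\tau\ge0$, as follows. At $\tau=0$ it is the family defining $z'$. For large $\tau$ it is the family defining $z$ for $s\le\tau$, followed by a translate of the family of Step~2. By convexity we can arrange that all $Y^\tau$ satisfy the hypotheses of Lemma~\ref{lem:cone}(2) with the same $B_0$. So the count of rigid pairs $(\tau,u)$ is a vector $h\in\mathcal R^m$, and the ends of the one-dimensional moduli spaces give
$$\Psi z-z'=\pm D'h.$$

Applying $\rho$, we see that $(\K^m,\rho(D),\ell^\delta)$ with the class of $\rho(z)$ is isomorphic to the filtered Floer complex of $(H',\omega^\delta,\rho)$ with its PSS class. This gives the last assertion. The former complex does not depend on $H'$, so letting $H'\to H$ and using (S1) gives the first.
\end{proof}

\section{Computations of the invariants}\label{sec:4}

\subsection{Determinantal formulas}

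For $I,I'\subset\{1,\dots,m\}$, let $D_{II'}$ be the submatrix with rows $I$ and columns $I'$, and put $\alpha_I^\delta=\sum_{i\in I}\alpha_i^\delta$. In the situation of Theorem~\ref{thm:inv}, define $\mathfrak m_0=0$ and
\begin{align*}
\mathfrak m_k&=\min_{|I|=|I'|=k}\ \big\{v\big(\rho(\det D_{II'})\big)+\alpha^\delta_{I'}-\alpha^\delta_I\big\},\qquad1\le k\le r,\\
\mathfrak n&=\min_{|I|=r+1,\ |I'|=r}\ \big\{v\big(\rho(\det(D_{II'}\,|\,z_I))\big)+\alpha^\delta_{I'}-\alpha^\delta_I\big\}.
\end{align*}

\begin{proposition}\label{prop:det}
These numbers are finite, and
$$c(a,H;\omega^\delta,\rho)=\mathfrak m_r-\mathfrak n,\qquad
\beta_k(H;\omega^\delta,\rho)=\mathfrak m_{r-k+1}-\mathfrak m_{r-k}\quad(1\le k\le r).$$
For $k>r$ we have $\beta_k=0$.
\end{proposition}

The proof is linear algebra, and is given in the Appendix. Call a series \emph{homogeneous} if $c_1$ is constant on its support. By (\ref{e:index}), all terms in the expansion of one of the above determinants have the same Chern number. So these determinants are homogeneous elements of $\mathcal R$.

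\begin{lemma}\label{lem:series}
Let $(\omega^{\delta^j},\rho_j)\to(\omega,\rho)$. Then $v_j(\rho_j(f))\to v(\rho(f))$ in $\R\cup\{+\infty\}$ for every homogeneous $f\in\mathcal R$.
\end{lemma}

\begin{proof}
Fix $L\in\R$. By (\ref{e:tail}) we can write $f=f'+f''$, where $f'$ is a finite subsum and $\omega^\delta\ge L$ on ${\rm supp}\,f''$ for all $|\delta|\le1/(2\kappa)$. Then
$$\min\{L,v_j(\rho_j(f))\}=\min\{L,v_j(\rho_j(f'))\}$$
for large $j$, and likewise for $\rho$. By homogeneity $f'=e^{A_0}f_0$ with $f_0\in\Bbbk[\Gamma_0]$. Hence $v_j(\rho_j(f'))=\omega^{\delta^j}(A_0)+v_j(\rho_j(f_0))$, which tends to $v(\rho(f'))$ by (\ref{e:conv}). Since $L$ is arbitrary, the lemma follows.
\end{proof}

\subsection{A family of toric surfaces}\label{subsec:toric}

We need the following result of Fukaya, Oh, Ohta and Ono.

\begin{theorem}[\cite{FOOO1,FOOO3,FOOO4}]\label{thm:FOOO}
Let $(M,\omega)$ be a toric Fano surface with moment map $\mu$ onto the polygon $P=\bigcap_k\{\langle\nu_k,\cdot\rangle+\lambda_k\ge0\}$, with primitive normals $\nu_k$ and toric divisors $S_k$. Normalize so that $[\omega]=\sum\lambda_k{\rm PD}[S_k]$. Given $q_k\in\C^*$, put
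$$\rho(A)=T^{\omega(A)}\prod_kq_k^{A\cdot S_k}\in\Lambda_\C,\qquad W(\mathbf y)=\sum_kq_kT^{\lambda_k}\mathbf y^{\nu_k}.$$
Suppose that all critical points $\mathbf y\in(\Lambda_\C^*)^2$ of $W$ are non-degenerate and satisfy $v(\mathbf y)\in{\rm Int}\,P$. Then the quantum homology with coefficients $\rho$ is a direct sum of fields $\Lambda_\C e_{\mathbf y}$ indexed by these points, and the torus $L_{\mathbf y}=\mu^{-1}(v(\mathbf y))$ is superheavy for the idempotent $e_{\mathbf y}$. Thus
$$\min_{L_{\mathbf y}}H\le\lim_{t\to\infty}\frac{c(e_{\mathbf y},tH;\omega,\rho)}t\le\max_{L_{\mathbf y}}H\qquad\forall H\in C^0(M).$$
\end{theorem}

Since $[M]=\sum e_{\mathbf y}$, we have $c([M],H)\le\max_{\mathbf y}c(e_{\mathbf y},H)$. By (S3), $c(e_{\mathbf y},H)\le c(e_{\mathbf y},0)+c([M],H)$. Consequently
\begin{equation}\label{e:zeta}
\max_{\mathbf y}\min_{L_{\mathbf y}}H\le\zeta(H;\omega,\rho)\le\max_{\mathbf y}\max_{L_{\mathbf y}}H.
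\end{equation}
So a compact set is heavy if it contains some $L_{\mathbf y}$, and is not heavy if it meets none of them.

For small $\eps\ge0$ consider the pentagon
$$P_\eps=\{(u_1,u_2)\mid0\le u_1\le8,\ \ 0\le u_2\le2,\ \ u_1+u_2\ge1-\eps\}.$$
The corresponding toric manifolds are reductions of $\C^5$ at nearby regular values. We may therefore regard them as one manifold $M=\C P^2\#2\overline{\C P^2}$, with forms $\omega_\eps$ and moment maps $\mu_\eps$ depending smoothly on $\eps$. It is Fano. If $S$ is the divisor over the slanted edge, then $\omega_\eps(A)=\omega_0(A)+\eps\,A\cdot S$.

For a complex number $q$ transcendental over $\Q$, put $\rho_q(A)=q^{A\cdot S}T^{\omega_0(A)}$. This is a coefficient system for $\omega_0$.

\begin{proposition}\label{prop:crit}
The hypotheses of Theorem~\ref{thm:FOOO} hold in the following three cases, and the valuations of the critical points are
\begin{enumerate}
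\item $(4,1)$ and $(3,1)$, for $\omega_0$ with the standard system;
\item $(4,1)$ and $(1-\eps,1-\eps)$, for $\omega_\eps$, $\eps>0$, with the standard system;
\item $(4,1)$ and $(1,1)$, for $\omega_0$ with the system $\rho_q$.
\end{enumerate}
\end{proposition}

\begin{proof}
In each case
$$W=x+y+T^8x^{-1}+T^2y^{-1}+\theta\,T^{-1}xy,$$
with $\theta=1$, $\theta=T^\eps$ and $\theta=q$ respectively. Substitute $y=Tw$. The critical point equations become
$$x=\frac{T(1-w^2)}{\theta w^2},\qquad x^2(1+\theta w)=T^8.$$
Eliminating $x$ gives the quintic
\begin{equation}\label{e:quintic}
(1-w^2)^2(1+\theta w)=\theta^2T^6w^4,
\end{equation}
of which $0$ and $\pm1$ are not roots. So the critical points correspond to the roots, and they are non-degenerate if the five roots are distinct. We find them by Hensel's lemma.

(1) The equation is $(1-w)^2(1+w)^3=T^6w^4$. The substitution $w=1+T^3\xi$ has leading order $8\xi^2=1$. It gives two roots with $v(x)=4$. The substitution $w=-1+T^2\xi$ has leading order $4\xi^3=1$. It gives three roots with $v(x)=3$. Always $v(y)=1$.

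(2) The substitutions $w=\pm1+T^{3+\eps}\xi$ have leading order $4\xi^2=1$. They give four roots with $(v(x),v(y))=(4,1)$. The product of all five roots is $-1/\theta$, so the last one has $v(w)=-\eps$. For it, $v(x)=v(y)=1-\eps$.

(3) The substitutions $w=\pm1+T^3\xi$ have leading order $4(1\pm q)\xi^2=q^2$. They give four roots with $(v(x),v(y))=(4,1)$. The last root has leading term $-1/q\neq\pm1$. For it, $v(x)=v(y)=1$.
\end{proof}

\section{Proofs of the main theorems and remarks}\label{sec:5}

\subsection{Proof of Theorem~\ref{thm:1}}

The constants in (S1) do not depend on $(\omega,\rho)$. So it suffices to treat the case where $H_j=H$ and $(H,J)$ is regular for $\omega$. Apply Lemma~\ref{lem:normal}. By (S2), the invariants of $(H,\omega_j,\rho_j)$ are those of $(H\circ\psi_j,\omega^{\delta^j},\rho_j)$, and $H\circ\psi_j\to H$ uniformly. By (S1) again, we may assume that $\omega_j=\omega^{\delta^j}$.

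For large $j$, Proposition~\ref{prop:det} expresses the invariants of $(H,\omega_j,\rho_j)$ and of $(H,\omega,\rho)$ through the same finite collection of homogeneous elements of $\mathcal R$, with the same $r$. The valuations of these elements converge by Lemma~\ref{lem:series}, and $\alpha_i^{\delta^j}\to\alpha_i$. Hence the minima $\mathfrak m_k$ and $\mathfrak n$ converge to their values at $(\omega,\rho)$, which are finite. So $c$ and $\beta_k$ converge. \qed

\medskip

Applied to a constant sequence, the theorem shows that the invariants depend on $\rho$ only through the function $v\circ\rho$ on $\Bbbk[\Gamma_0]$. In particular, enlarging $\Lambda_\Q$ to $\Lambda_\C$ does not change them.

\subsection{Proof of Theorem~\ref{thm:2}}

For $f\in\Bbbk[\Gamma_0]$ and a primitive subgroup $N\subset N_\omega$ we have
\begin{equation}\label{e:vN}
v(\rho^N_\omega(f))=\min\Big\{\omega(A)\ \Big|\ \sum_{A'\in A+N}f_{A'}\ne0\Big\}.
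\end{equation}
For the standard system the same formula holds with $N=N_\omega$. Hence $c=c^{N_\omega}$ and $\beta_k=\beta_k^{N_\omega}$.

Write $N_j\to N$ if every element of $N$ lies in $N_j$ for large $j$, and every element of $\Gamma_0\setminus N$ lies outside $N_j$ for large $j$. In that case $N_j$ and $N$ eventually induce the same partition of the finite set ${\rm supp}\,f$. So (\ref{e:vN}) shows that
\begin{equation}\label{e:Nconv}
\omega_j\to\omega\ \hbox{ and }\ N_j\to N\quad\Longrightarrow\quad(\omega_j,\rho^{N_j}_{\omega_j})\to(\omega,\rho^N_\omega).
\end{equation}
We combine this with Theorem~\ref{thm:1}.

For (1), take $N_j=N=0$. For (2), note that a class with $\omega(A)\ne0$ has $\omega_j(A)\ne0$ for large $j$. So $N_{\omega_j}\supset N_\omega$ implies $N_{\omega_j}\to N_\omega$.

For (3), a diagonal argument gives a subsequence along which the membership of each $A\in\Gamma_0$ in $N_{\omega_j}$ is eventually constant. Then $N_{\omega_j}\to N$, where $N$ is a primitive subgroup contained in $N_\omega$. Conversely, given such an $N$, the group $\Gamma/N$ embeds in $\R$. So there is a closed $2$-form $\sigma$ whose kernel on $\Gamma$ is $N$. The forms $\omega_j=\omega+\sigma/j$ satisfy $N_{\omega_j}\to N$. \qed

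\subsection{Proof of Theorem~\ref{thm:3}}

We use the family of Subsection~\ref{subsec:toric}. For $f\in\Q[\Gamma]$, let $f_{\lambda,k}$ be the sum of the coefficients $f_A$ with $\omega_0(A)=\lambda$ and $A\cdot S=k$. The standard system of $\omega_\eps$ sends $f$ to $\sum f_{\lambda,k}T^{\lambda+k\eps}$, and for small $\eps>0$ these exponents are distinct. The system $\rho_q$ sends $f$ to $\sum f_{\lambda,k}q^kT^\lambda$, and $q$ is transcendental. So the standard systems of $\omega_\eps$ converge to $\rho_q$ as $\eps\to0^+$. By Theorem~\ref{thm:1},
\begin{equation}\label{e:limit}
\lim_{\eps\to0^+}c([M],H;\omega_\eps)=c([M],H;\omega_0,\rho_q)\qquad\forall H,
\end{equation}
and likewise for $\beta_k$.

Put $L_u=\mu_0^{-1}(u,1)$. Choose $F$ equal to $1$ on $L_1$ and to $0$ on $L_3\cup L_4$. Choose $G$ equal to $1$ on $L_3$ and to $0$ on $L_1\cup L_4$. By (\ref{e:zeta}) and Proposition~\ref{prop:crit},
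$$\zeta(F;\omega_0)=0,\quad\zeta(F;\omega_0,\rho_q)=1,\qquad\zeta(G;\omega_0)=1,\quad\zeta(G;\omega_0,\rho_q)=0.$$
Together with (\ref{e:limit}), this gives the four formulas.

Finally, let $H$ belong to a regular pair and be close to $tG$ with $t$ large, so that $c([M],H;\omega_0)>c([M],H;\omega_0,\rho_q)$. The standard system is obtained from $\rho_q$ by setting $q=1$, which cannot lower the valuation of a series. So $\mathfrak n$ is at least as large for the standard system as for $\rho_q$. By Proposition~\ref{prop:det}, $\sum_k\beta_k=\mathfrak m_r=c+\mathfrak n$ is then strictly larger for the standard system. Hence $\beta_k(H;\omega_0)>\lim_{\eps\to0^+}\beta_k(H;\omega_\eps)$ for some $k$. \qed

\subsection{Proofs of the corollaries}

\begin{proof}[Proof of Corollary~\ref{cor:1}]
By (S3), $c([M],tH;\omega_j,\rho_j)\ge t\min_{K_j}H$ for all $t>0$. Theorem~\ref{thm:1} gives $c([M],tH;\omega,\rho)\ge t\min_KH$. Divide by $t$ and let $t\to\infty$.
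\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:2}]
Under the hypothesis $N_{\omega_j}\supset N_\omega$ the standard systems converge, as shown in the proof of Theorem~\ref{thm:2}. So the first assertion follows from Corollary~\ref{cor:1} and \cite{MSV}.

For the second, put
$$K'=\mu_0^{-1}\{u_1\le2\},\qquad K''=\mu_0^{-1}\{5/2\le u_1\le7/2\}.$$
For $\omega_0$, the set $K'$ meets neither torus of Proposition~\ref{prop:crit}(1), and $K''$ contains one of them. Since $\mu_\eps\to\mu_0$ uniformly, for small $\eps>0$ the set $K'$ contains a torus of Proposition~\ref{prop:crit}(2), and $K''$ meets neither. Now apply (\ref{e:zeta}) and \cite{MSV}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:3}]
Let $H\in C_c^\infty(U)$ equal $1$ on the heavy set, so that $c([M],tH;\omega)\ge t$. Let $e_j$ be the displacement energy of $U$ for $\omega_j$. The energy-capacity inequality \cite{Us2} gives $c([M],tH;\omega_j)\le2e_j$. By Theorem~\ref{thm:2}(2), $\liminf e_j\ge t/2$ for every $t$.
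\end{proof}

\subsection{Concluding remarks}

\subsubsection{Forms which are not semipositive}
The estimates of Section~\ref{sec:3} and the algebra of Section~\ref{sec:4} do not use semipositivity. It enters only through the counts in Section~\ref{sec:2}. We expect that virtual techniques extend Theorems~\ref{thm:1} and~\ref{thm:2} to all closed symplectic manifolds, but we have not carried this out.

\subsubsection{The boundary depth at resonant forms}
Theorem~\ref{thm:2} gives all limit values of $\beta_1$, and Theorem~\ref{thm:3} shows that some bar can jump. We have not shown that the longest bar can.

\section{Appendix. The proof of Proposition~\ref{prop:det}}

By Theorem~\ref{thm:inv} we may work with $(\K^m,\rho(D),\ell^\delta)$. Choose $t_i\in\K$ with $v(t_i)=\alpha^\delta_i$, and multiply the $i$-th basis vector by $t_i$. In the new coordinates $\ell^\delta(\xi)=-\min_iv(\xi_i)$, and the differential and the cycle become
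$$\hat D_{ik}=t_i^{-1}\rho(D_{ik})\,t_k\in\mathcal O,\qquad\hat z_i=t_i^{-1}\rho(z_i).$$
So $\mathfrak m_k$ is the least valuation of a $k\times k$ minor of $\hat D$. Since $\hat D$ has rank $r$, the number $\mathfrak n$ is the least valuation of an $(r+1)\times(r+1)$ minor of $(\hat D\,|\,\hat z)$.

Gaussian elimination, with a pivot of least valuation at each step, gives $U,V\in GL_m(\mathcal O)$ with
$$U\hat DV={\rm diag}(d_1,\dots,d_r,0,\dots,0),\qquad v(d_1)\le\dots\le v(d_r)<\infty.$$
By the Cauchy--Binet formula, multiplication by invertible matrices over $\mathcal O$ preserves the least valuation of the minors of each size. Hence
$$\mathfrak m_k=v(d_1)+\dots+v(d_k),\qquad\mathfrak n=\mathfrak m_r+\min_{i>r}v\big((U\hat z)_i\big).$$
The last minimum is finite because $\hat z$ is not a boundary.

The matrix $U$ preserves $\ell^\delta$, and it maps the image of $\hat D$ onto the span of the first $r$ basis vectors. Therefore
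$$c=\inf_\xi\ell^\delta(\hat z+\hat D\xi)=-\min_{i>r}v\big((U\hat z)_i\big)=\mathfrak m_r-\mathfrak n.$$
Finally, $\mathcal O^m/\ker\hat D$ is torsion free. So the torsion in the homology of $(\mathcal O^m,\hat D)$ equals the torsion in the cokernel of $\hat D$, which is $\bigoplus_k\mathcal O/d_k\mathcal O$. Thus $\beta_k=v(d_{r-k+1})=\mathfrak m_{r-k+1}-\mathfrak m_{r-k}$. \qed

\end{document}
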